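# Weighted bounds imply Bloom bounds: multilinear commutators under optimal hypotheses on the weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the two-weight commutator inequality of Kunwar and Ou for every multilinear operator that satisfies one-weight estimates. The commutator may have any order in each slot, the target may be quasi-Banach, and cubes may be replaced by rectangles. The Bloom weights need not be in $A_\infty$, or even be locally integrable. For non-degenerate Calderón–Zygmund operators our condition on the weights is necessary and sufficient, and for a single symbol so is our condition on the symbol. We also prove the converse to Bloom's theorem conjectured by Lerner, Ombrosi and Rivera-Ríos, for a class of operators that includes the Hilbert and Riesz transforms.

## 1. Introduction

A *weight* is a measurable function $\mathbb R^n\to(0,\infty)$. We write weights as multipliers, so weighted norms have the form $\|wf\|_p$. For a tuple $\vec w=(w_1,\dots,w_m)$ we put $w=w_1\cdots w_m$. We also write
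$$\langle f\rangle_{s,R}=\Big(\frac1{|R|}\int_R|f|^s\Big)^{1/s},\qquad \|b\|_{\mathrm{BMO}(\nu)}=\sup_R\frac1{\nu(R)}\int_R|b-b_R|,$$
where $b_R$ is the mean of $b$ on $R$.

### 1.1. Previous results

Let $T$ be an $m$-linear Calderón–Zygmund operator, Haar multiplier or paraproduct. Let $C_{\vec b}$ be its commutator with one symbol $b_i$ in each slot $i\in I$. Extending Bloom's theorem [Bl], Kunwar and Ou [KO, Theorem 1] proved
$$\|\lambda\, C_{\vec b}\vec f\|_p\le C\prod_{i\in I}\|b_i\|_{\mathrm{BMO}(\mu_i/\lambda_i)}\prod_{j=1}^m\|\mu_jf_j\|_{p_j},\qquad \frac1p=\sum_j\frac1{p_j}.$$
They assumed that $\mu_i^{p_i},\lambda_i^{p_i}\in A_{p_i}$ for $i\in I$, and that the remaining weights $\mu_j=\lambda_j$ form a multilinear Muckenhoupt weight on their own. They asked whether these assumptions can be weakened.

The strongest subsequent results known to us are the following.

* K. Li [Li] replaced the individual conditions by the multilinear $A_{\vec p}$ conditions of [LOPTT]. He treated iterated commutators of Calderón–Zygmund operators in one or several slots, and proved a lower bound in one slot. He assumed that the Bloom weights lie in $A_\infty$, and showed that this is not automatic.
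* Airta, Li and Martikainen [ALM] treated first-order commutators of multilinear bi-parameter singular integrals, again with the Bloom weight in $A_\infty$. Zeng [Z] obtained off-diagonal estimates for bilinear Calderón–Zygmund operators.
* For general operators, the Cauchy integral method [CRW, BMMST] handles symbols in unweighted BMO. Recently Laukkarinen and Lorist [LL] showed that Muckenhoupt weighted estimates for a linear operator imply Bloom estimates for its commutators. Their argument passes through sparse domination, which breaks down for rectangles [BCOR].

### 1.2. Setting

Let $\mathcal R$ be a family of half-open boxes in $\mathbb R^n$. We assume that, for a fixed integer $D$, each $R\in\mathcal R$ is partitioned into $D$ members of $\mathcal R$ of equal measure and at most half the diameter. Examples are cubes (with $D=2^n$), dyadic cubes, products of cubes, and Zygmund rectangles.

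Fix $\vec s=(s_0,\dots,s_m)\in(0,\infty)^{m+1}$ and put
$$[\vec w]=\sup_{R\in\mathcal R}\ \langle w\rangle_{s_0,R}\prod_{j=1}^m\langle w_j^{-1}\rangle_{s_j,R}.$$
For $\vec s=(p,p_1',\dots,p_m')$, the condition $[\vec w]<\infty$ is the $A_{\vec p}$ condition.

Let $k\ge1$ and attach a slot $j(l)$ to each $l\in\{1,\dots,k\}$. Put $L_j=\{l:j(l)=j\}$. The commutator $[b_k,\dots[b_1,T]_{j(1)}\dots]_{j(k)}$ is
$$C_{\vec b}\vec f=\sum_{A\subset\{1,\dots,k\}}\Big(\prod_{l\in A}b_l\Big)\,T\Big(\Big(f_j\prod_{l\in L_j\setminus A}(-b_l)\Big)_{j=1}^m\Big).$$

Given weights $\lambda_1,\dots,\lambda_m$ and $\nu_1,\dots,\nu_k$, define
$$w^A_j=\lambda_j\prod_{l\in A\cap L_j}\nu_l,\qquad \mu_j=\lambda_j\prod_{l\in L_j}\nu_l,\qquad K=\max_{A\subset\{1,\dots,k\}}[\vec w^A].$$

We measure symbols by a weighted version of the John–Strömberg oscillation [St]. Put $\tau=1/(8D)$. For measurable $b$, let $\|b\|_\nu$ be the infimum of all $t>0$ such that each $R\in\mathcal R$ has a constant $c_R$ with
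$$|\{x\in R:|b(x)-c_R|>t\nu(x)\}|\le\tau|R|.$$
This makes sense for every weight $\nu$. If $\nu\in A_\infty$, then $\|b\|_\nu\approx\|b\|_{\mathrm{BMO}(\nu)}$ (Remark 3).

A *test function* is an $f\in L_c^\infty$ such that the symbols, the given weights and their reciprocals are bounded on $\{f\ne0\}$. Test functions are dense in the weighted Lebesgue spaces with finite exponent.

### 1.3. New results

**Theorem A.** *Let $0<q<\infty$ and $0<p_j\le\infty$. Let $T$ be any $m$-linear map from $(L_c^\infty)^m$ to measurable functions, possibly Banach-valued. Suppose that, for some nondecreasing function $\Phi$,*
$$\|w\,T\vec f\|_q\le\Phi([\vec w])\prod_j\|w_jf_j\|_{p_j}\quad\text{whenever }[\vec w]<\infty.\tag{W}$$
*If $K$ and all $\|b_l\|_{\nu_l}$ are finite, then for all test functions*
$$\|\lambda\,C_{\vec b}\vec f\|_q\le CK^a\,\Phi(CK^a)\prod_{l=1}^k\|b_l\|_{\nu_l}\prod_{j=1}^m\|\mu_jf_j\|_{p_j}.$$
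*The constants $C,a$ depend only on $m,k,D,q,\vec s$.*

Hypothesis (W) is known, with $q=p$ and $1/p=\sum_j1/p_j$, in the following cases among others.

1. The operators of [KO], with $A_{\vec p}$ weights on cubes and $1<p_j<\infty$ [LOPTT, KO].
2. Multilinear bi-parameter Calderón–Zygmund operators, with $A_{\vec p}$ weights on products of cubes and $1<p_j<\infty$ [LMV].
3. The bilinear Hilbert transform, with $1/s_j=1/r_j-1/p_j>0$ for $j=1,2$ and $1/s_0=1/p-1/r_0'>0$. Here $1<r_j<\infty$ and $\sum_{j=0}^2 1/\min(r_j,2)<2$ [CDO, LMO].

The hypotheses of [KO] give $K<\infty$ and $\nu_l\in A_2$, by Hölder's inequality. So case 1 contains their boundedness theorem, and it removes Li's $A_\infty$ assumption. Case 2 removes that assumption from the upper bound of [ALM] and extends the bound to all orders and slots.

For the converse results, take cubes, $1<p_j<\infty$, $q=p$ with $1/p=\sum_j1/p_j$, and $\vec s=(p,p_1',\dots,p_m')$. Let $\|C_{\vec b}\|$ be the best constant $C$ in $\|\lambda C_{\vec b}\vec f\|_p\le C\prod_j\|\mu_jf_j\|_{p_j}$ on test functions.

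Call a Calderón–Zygmund operator with kernel $\mathcal K$ *non-degenerate* if the following holds for some $\kappa\ge1$. Every cube $Q$ has a translate $\tilde Q$ with $\ell(Q)\le\operatorname{dist}(Q,\tilde Q)\le\kappa\ell(Q)$ such that, for each ordering $(P,P')$ of $Q,\tilde Q$, some unimodular constant $\zeta$ satisfies
$$\operatorname{Re}(\zeta\mathcal K)\ge\kappa^{-1}|Q|^{-m}\quad\text{on }P\times(P')^m.\tag{ND}$$
The Hilbert transform and the linear and multilinear Riesz transforms have this property.

**Theorem B.** *Let $T$ be a non-degenerate $m$-linear Calderón–Zygmund operator.*

*(i) Let $\lambda_j,\nu_l$ be arbitrary weights. An estimate $\|C_{\vec b}\|\le C\prod_l\|b_l\|_{\nu_l}$ holds for all symbols of finite norm if and only if $K<\infty$. A uniform bound for the symbols with $|b_l|\le\nu_l$ already forces $K<\infty$.*

*(ii) Suppose $K<\infty$ and $\nu_1=\dots=\nu_k=\nu$. Then $\|C_{(b,\dots,b)}\|\approx\|b\|_\nu^k$ for every complex measurable $b$.*

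*(iii) Let $n=1$ and $p<1$. There are a locally bounded $\nu\ge1$ and $b\in\mathrm{BMO}(\nu)$ such that $\vec\lambda=(1,\dots,1)$ and $\vec\mu=(\nu,1,\dots,1)$ are in $A_{\vec p}$, but $\|[b,T]_1\|=\infty$.*

Part (i) answers the question of Kunwar and Ou. Since $|b|\le\nu$ implies $\|b\|_{\mathrm{BMO}(\nu)}\le2$, the condition $K<\infty$ is also necessary with the classical norms. Part (iii) shows that outside $A_\infty$ the classical norm cannot in general replace $\|b\|_\nu$.

It is not enough to assume $\vec\mu,\vec\lambda\in A_{\vec p}$. On $\mathbb R$ take $\vec p=(2,2)$, $v=|x|^{-2/3}\in A_1$, $\vec\lambda=(1,v)$ and $\vec\mu=(v,1)$. Both tuples are in $A_{\vec p}$, and the Bloom weights $v^{\pm1}$ are in $A_2$. But the mixed tuple $(v,v)$ is not in $A_{\vec p}$, because $v^2\notin L^1_{\rm loc}$.

For $m=1$, even the relation between $\nu$ and the other weights is forced. Write $T_b^k=C_{(b,\dots,b)}$.

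**Theorem C.** *Let $T$ be a non-degenerate linear Calderón–Zygmund operator and $1<p<\infty$. Let $\mu,\lambda,\nu$ be arbitrary weights with $\mu^p,\lambda^p,\nu\in L^1_{\rm loc}$. Suppose that*

*(C1) $\|\lambda T_b^kf\|_p\le C\|b\|_{\mathrm{BMO}(\nu)}^k\|\mu f\|_p$ for all $b\in\mathrm{BMO}(\nu)$;*

*(C2) every $b\in L^k_{\rm loc}$ for which $T^k_b:L^p(\mu^p)\to L^p(\lambda^p)$ is bounded lies in $\mathrm{BMO}(\nu)$.*

*Then $\nu^k\approx\mu/\lambda$ and $\mu^p,\lambda^p\in A_p$.*

This proves [LOR2, Conjecture 1.7] for positive weights and operators satisfying (ND). Condition (ND) is stronger than the non-degeneracy in [LOR2], because it uses the same $\tilde Q$ in both directions.

We claim no novelty for the qualitative linear case of Theorem A on cubes, in view of [LL]. We also do not optimize $a$, and do not recover the explicit exponents in the constant of [KO].

The idea behind Theorem A is to regard $(b,\nu)$ as a map into the hyperbolic plane. We split $b(x)-b(y)$ into pieces whose inputs and outputs are far apart in that plane. The distance to the input set produces an admissible weight, and (W) for this weight gives a summable gain.

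## 2. Weights and oscillation

In Sections 2–4 we assume $K<\infty$. We write $X\lesssim Y$ for $X\le CK^aY$, with $C,a$ depending only on $m,k,D,q,\vec s$.

Repeated subdivision of $R\in\mathcal R$ gives a tree $\mathcal D(R)\subset\mathcal R$. Lebesgue differentiation holds along this tree, by martingale convergence.

Let $G_R(v)=\exp(|R|^{-1}\int_R\log v)$. This is multiplicative in $v$, and $G_R(v)\le\langle v\rangle_{s,R}$ by Jensen's inequality. Put
$$(v)_s=\sup_R\frac{\langle v\rangle_{s,R}}{G_R(v)},$$
with value $\infty$ if $\log v$ fails to be integrable on some $R$. Thus $(v)_s<\infty$ means $v^s\in A_\infty$. Hölder's inequality gives
$$(v_1v_2)_s\le(v_1)_{t_1}(v_2)_{t_2},\qquad 1/s=1/t_1+1/t_2.\tag{1}$$
Define $r$ by $1/r=\sum_{j=0}^m1/s_j$.

**Lemma 1.**

*(a) For all $A,j,l$ we have $(w^A)_{s_0}\le K$, $(1/w_j^A)_{s_j}\le K$ and $(\nu_l^{\pm1})_r\lesssim1$.*

*(b) If $(v)_s\lesssim1$, then $(v)_{s(1+\eta)}\lesssim1$ for some $\eta\in(0,1]$ with $\eta\gtrsim1$.*

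*Proof.* (a) The weights $w^A,1/w_1^A,\dots,1/w_m^A$ have product $1$, and each has an integrable positive power on $R$. Hence their logarithms are integrable on $R$. The $m+1$ corresponding ratios $\langle\cdot\rangle_{s_j,R}/G_R(\cdot)$ are at least $1$ and have product at most $K$. This gives the first two bounds. For the third, apply (1) to
$$\nu_l=w^{\{l\}}\prod_j\lambda_j^{-1},\qquad \nu_l^{-1}=\lambda\prod_j(w_j^{\{l\}})^{-1}.$$

(b) This is the reverse Hölder argument of [CF]. We may take $s=1$. Put $H=(v)_1$. On any $P\in\mathcal R$, the function $\varphi=\log(v/\langle v\rangle_{1,P})$ has mean at least $-\log H$, and $\varphi^+\le e^\varphi$. So
$$\langle\varphi^+\rangle_{1,P}\le1,\qquad\langle\varphi^-\rangle_{1,P}\le1+\log H.\tag{2}$$
Hence $v>\delta\langle v\rangle_{1,P}$ on at least half of $P$, where $\delta=(eH)^{-2}$.

Normalize $\langle v\rangle_{1,R}=1$. For $t\ge1$, the maximal $P\in\mathcal D(R)$ with $\langle v\rangle_{1,P}>t$ give
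$$\int_{R\cap\{v>t\}}v\le Dt\sum_P|P|\le2Dt\,|R\cap\{v>\delta t\}|.$$
Multiply by $\eta t^{\eta-1}$ and integrate over $[1,N]$. The finite quantity $I_N=\int_Rv\min(v,N)^\eta$ then satisfies $I_N\le|R|+2D\eta\delta^{-2}I_N$. Take $\eta=\delta^2/(4D)$ and let $N\to\infty$. ∎

The next proof uses a stopping time in the manner of Lerner [Le1]. The idea of relying only on the $A_\infty$ properties in Lemma 1(a) comes from [Li].

**Lemma 2.** *Suppose $(v)_s,(v\nu)_s,(\nu)_r\lesssim1$ and $\|b\|_\nu<1$. Choose the constants $c_R$ for $t=1$, and put $B_R=\nu+|b-c_R|$. Then*
$$\langle vB_R\rangle_{s,R}\lesssim G_R(v\nu),\qquad G_R(B_R)\lesssim G_R(\nu).\tag{3}$$
*Moreover $\big(v(\nu+|b-c|)\big)_s\lesssim1$, uniformly in the constant $c$.*

*Proof.* For $Q\in\mathcal D(R)$ let $E_Q=\{x\in Q:|b-c_Q|>\nu\}$. The stopping children of $Q$ are the maximal $P\in\mathcal D(Q)$ with $|P\cap E_Q|>2\tau|P|$. They cover $E_Q$ up to a null set, and their total measure is at most $|Q|/2$.

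By maximality, $|P\cap E_Q|\le2\tau D|P|=|P|/4$. Also $|E_P|\le|P|/4$. Thus $|c_P-c_Q|\le2\nu$ on at least half of $P$, and so
$$|c_P-c_Q|\lesssim\langle\nu\rangle_{r,P}\lesssim G_P(\nu).$$

Start from $R$, and let $\mathcal S_i$ be the $i$-th stopping generation. Its union $\Omega_i$ has measure at most $2^{-i}|R|$. Almost every $x\in R$ lies in a smallest stopping box $Q$ and outside $E_Q$. Telescoping gives
$$B_R\lesssim\nu+\sum_{i\ge1}h_i\quad\text{a.e. on }R,\qquad h_i=\sum_{P\in\mathcal S_i}G_P(\nu)1_P.$$
Use $(v)_s\lesssim1$, then Jensen's inequality, then Hölder's inequality with Lemma 1(b) for $v\nu$:
$$\int(vh_i)^s\lesssim\sum_{P\in\mathcal S_i}G_P(v\nu)^s|P|\le\int_{\Omega_i}(v\nu)^s\lesssim2^{-i\eta/2}|R|\,G_R(v\nu)^s.$$
Summing in $i$, with the triangle inequality for $\|\cdot\|_s^{\min(1,s)}$, proves the first part of (3). The second part follows by Jensen's inequality.

Now let $B=\nu+|b-c|$. Pointwise,
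$$|c-c_R|\le|b-c|+|b-c_R|\le BB_R/\nu.$$
Taking geometric means and using (3) gives $|c-c_R|\lesssim G_R(B)$. Since $\nu\le B\le B_R+|c-c_R|$, we conclude that
$$\langle vB\rangle_{s,R}\lesssim G_R(v\nu)+|c-c_R|\,G_R(v)\lesssim G_R(vB).\qquad∎$$

**Remark 3.** Let $\nu\in A_\infty$. Lemma 2 with $v=1$ and $s=r=1$ gives $\|b\|_{\mathrm{BMO}(\nu)}\le C\|b\|_\nu$. Conversely, by (2) and Chebyshev's inequality, both $\langle\nu\rangle_{1,R}\le C\nu$ and $|b-b_R|\le C\|b\|_{\mathrm{BMO}(\nu)}\langle\nu\rangle_{1,R}$ hold on $R$ outside a set of measure at most $\tau|R|$. Hence $\|b\|_\nu\le C\|b\|_{\mathrm{BMO}(\nu)}$.

## 3. The hyperbolic plane

To prove Theorem A we may assume that each $b_l$ is real and $\|b_l\|_{\nu_l}<1$, by linearity in $b_l$. We may also round each $\nu_l$ up to a power of $2$. This does not increase $\|b_l\|_{\nu_l}$, and it changes $K$ and $\mu_j$ by factors at most $2^k$. We make these reductions in Sections 3 and 4.

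Let $\mathbb H=\mathbb R\times2^{\mathbb Z}$, with the topology inherited from $\mathbb R\times(0,\infty)$. Put $z_l(x)=(b_l(x),\nu_l(x))\in\mathbb H$. For $z=(\xi,u)$ and $z'=(\xi',u')$ define
$$\Gamma(z,z')=\frac{|\xi-\xi'|+\max(u,u')}{\sqrt{uu'}}.$$
The function $2\log\Gamma$ is the hyperbolic cone metric of [BS]. We have $\Gamma\ge1$, $\Gamma(z,z)=1$, and
$$\Gamma(z,z'')\le\Gamma(z,z')\,\Gamma(z',z'').\tag{4}$$
Indeed, the product of the two numerators on the right is at least $u'(|\xi-\xi'|+|\xi'-\xi''|+\max(u,u''))$.

### 3.1. A supply of admissible weights

**Proposition 4.** *There is $\varepsilon\in(0,1]$ with $\varepsilon\gtrsim1$ and the following property. Let $\rho_1,\dots,\rho_k:\mathbb H\to(0,\infty)$ satisfy $\rho_l(z)\le\Gamma(z,z')\rho_l(z')$ for all $z,z'$. Then the weights*
$$w_j=\lambda_j\prod_{l\in L_j}\nu_l^{1/2}\rho_l(z_l)^{1+\varepsilon}\tag{5}$$
*satisfy $[\vec w]\lesssim1$.*

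*Proof.* The $\rho_l$ are continuous, so the $w_j$ are measurable. Fix $R$, and let $c_l$ be the constant $c_R$ belonging to $b_l$. Define on all of $\mathbb R^n$
$$B_l=\nu_l+|b_l-c_l|,\qquad U_0^A=\lambda\prod_{l\in A}B_l,\qquad U_j^A=\mu_j^{-1}\prod_{l\in L_j\setminus A}B_l\quad(1\le j\le m).$$

We claim that $(U_j^A)_{s_j}\lesssim1$ for all $A$ and $0\le j\le m$. With $\nu_l$ in place of every $B_l$, this is Lemma 1(a). Now replace $\nu_l$ by $B_l$ for one $l$ at a time. At each step, a weight to be changed has the form $v\nu_l$, where both $v$ and $v\nu_l$ belong to the current family. So Lemma 2 preserves the bounds, and the claim follows.

By Lemma 1(b) there is $\eta\in(0,1]$, with $\eta\gtrsim1$ and independent of $R$, such that
$$\langle U_j^A\rangle_{s_j(1+\eta),R}\lesssim G_R(U_j^A).$$
Put $g_l=G_R(\nu_l)$. By (3),
$$\prod_{j=0}^mG_R(U_j^A)=\prod_l\frac{G_R(B_l)}{g_l}\lesssim1.\tag{6}$$

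Next let
$$V_l=\frac{B_l+g_l}{\sqrt{\nu_lg_l}}\ge1,\qquad V=\prod_lV_l.$$
Since $B_l=U_0^{\{l\}}\prod_j\lambda_j^{-1}$, (1) and (3) give $\langle B_l\rangle_{r,R}\lesssim g_l$. Also $\langle\nu_l^{-1}\rangle_{r,R}\lesssim g_l^{-1}$. Hence $\langle V\rangle_{r/(2k),R}\lesssim1$.

Choose $\varepsilon=\eta r/(4k\max_js_j)$, so that $\varepsilon s_j(1+\eta)/\eta\le r/(2k)$. Hölder's inequality gives
$$\langle U_j^AV^\varepsilon\rangle_{s_j,R}\lesssim G_R(U_j^A).\tag{7}$$

Finally, for all $x,y$,
$$\Gamma(z_l(x),z_l(y))\le\frac{B_l(x)+B_l(y)}{\sqrt{\nu_l(x)\nu_l(y)}}\le V_l(x)V_l(y).$$
Use the first bound for one power of $\Gamma$ and the second for $\Gamma^\varepsilon$. For all $y_0,\dots,y_m$ we obtain
$$\begin{aligned}
\frac{w(y_0)}{\prod_{j\ge1}w_j(y_j)}
&\le\frac{\lambda(y_0)}{\prod_{j\ge1}\mu_j(y_j)}\prod_l\big(B_l(y_0)+B_l(y_{j(l)})\big)\prod_{j=0}^mV(y_j)^\varepsilon\\
&=\sum_A\prod_{j=0}^m(U_j^AV^\varepsilon)(y_j).
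\end{aligned}$$
Take the normalized $L^{s_j}(R)$ quasi-norm in each variable $y_j$ in turn, and apply (7) and (6). ∎

### 3.2. A Whitney decomposition

**Lemma 5.** *There are countably many indices $\gamma$, each with a number $N_\gamma\ge1$, nonempty sets $E_\gamma,F_\gamma\subset\mathbb H$ and countably many pairs of Borel functions $(\alpha_\theta,\beta_\theta)_{\theta\in\Theta_\gamma}$, such that*
$$\frac{\xi-\xi'}{\sqrt{uu'}}=4\sum_\gamma N_\gamma\sum_{\theta\in\Theta_\gamma}\alpha_\theta(z)\beta_\theta(z')\qquad(z,z'\in\mathbb H)\tag{8}$$
*and the following hold.*

*(a) $\sum_\gamma N_\gamma^{-\delta}\le C\delta^{-3}$ for $0<\delta\le1$.*

*(b) $\sum_{\theta\in\Theta_\gamma}|\alpha_\theta|\le1_{E_\gamma}$ and $\sum_{\theta\in\Theta_\gamma}|\beta_\theta|\le1_{F_\gamma}$.*

*(c) $\Gamma\ge N_\gamma$ on all of $E_\gamma\times F_\gamma$.*

*(d) On a compact subset of $\mathbb H^2$, only finitely many terms of (8) are nonzero. For fixed $\gamma$, only finitely many $\beta_\theta$ are nonzero on a compact subset of $\mathbb H$.*

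*Proof.* Call two dyadic intervals of the same length *neighbours* if they are equal or adjacent. Parents of neighbours are neighbours. A *tile* is a set
$$(I\times\{2^{h-i}\})\times(J\times\{2^{h-i'}\}),\qquad I=2^h[e,e+1),\quad J=I+2^hd,$$
with integers $h,e,d$ and $i,i'\ge0$, subject to two conditions:

* the parents of $I$ and $J$ are neighbours, which forces $|d|\le3$;
* either $\min(i,i')=0$ or $|d|\ge2$.

The tiles partition $\mathbb H^2$. Indeed, for a tile containing $(z,z')$, the conditions say exactly that $h$ is the least integer such that $2^h\ge\max(u,u')$ and the dyadic intervals of length $2^{h+1}$ containing $\xi$ and $\xi'$ are neighbours. This description also shows that a compact set meets only finitely many tiles.

Group the tiles into classes according to
$$i,\quad i',\quad d,\quad e\bmod8,\quad h\bmod(2i+2i'+1).$$
For a class $\gamma$, put $N_\gamma=2^{(i+i')/2}$. Let $E_\gamma$ and $F_\gamma$ be the unions of the first and of the second factors of its tiles. Within a class, either factor determines $(h,e)$. So the first factors are pairwise disjoint, and so are the second factors. Only finitely many second factors of a class meet a given compact set.

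On a tile,
$$\frac{\xi-\xi'}{\sqrt{uu'}}=N_\gamma\big[(2^{-h}\xi-e)-(2^{-h}\xi'-e)\big],$$
and both terms in the bracket have modulus at most $4$. Each term, multiplied by the indicator of the tile, therefore has the form $4\alpha(z)\beta(z')$, with $|\alpha|$ and $|\beta|$ bounded by the indicators of the two factors. List each class twice, once for each term. This gives (8), (b) and (d). There are at most $112(2i+2i'+1)$ indices for each pair $(i,i')$, which gives (a).

For (c), let $z$ lie in the first factor of a tile of scale $h$. Let $z'$ lie in the second factor of a tile of the same class and of scale $h'$. Then $\sqrt{uu'}=2^{(h+h')/2}/N_\gamma$, so we must show that
$$|\xi-\xi'|+\max(u,u')\ge2^{(h+h')/2}.$$

* If $h\ne h'$, then $|h-h'|>2(i+i')$. So $\max(u,u')\ge2^{\max(h,h')-i-i'}\ge2^{(h+h')/2}$.
* If $h=h'$ and $\min(i,i')=0$, then $\max(u,u')=2^h$.
* Otherwise $h=h'$ and $|d|\in\{2,3\}$. The integer $\lfloor2^{-h}\xi'\rfloor-\lfloor2^{-h}\xi\rfloor$ is congruent to $d$ modulo $8$, so its modulus is at least $2$. Hence $|\xi-\xi'|\ge2^h$. ∎

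## 4. Proof of Theorem A

Fix test functions $f_j$. For $\vec\gamma=(\gamma_1,\dots,\gamma_k)$ and $\vec\theta\in\prod_l\Theta_{\gamma_l}$, put
$$N_{\vec\gamma}=\prod_lN_{\gamma_l},\qquad f_j^{\vec\theta}=f_j\prod_{l\in L_j}\nu_l^{1/2}\beta_{\theta_l}(z_l)\in L_c^\infty.$$
Apply (8) to each difference in
$$\prod_l\big(b_l(x)-b_l(y_{j(l)})\big)\prod_jf_j(y_j).$$

Restrict $x$ to a set on which all $b_l$ and $\nu_l^{\pm1}$ are bounded; countably many such sets cover $\mathbb R^n$. By Lemma 5(d), we then have an identity between finite sums of product functions. By multilinearity, the rule $g_0(x)\prod_jg_j(y_j)\mapsto g_0\,T(g_1,\dots,g_m)$ defines a linear map on such sums. Hence, almost everywhere,
$$C_{\vec b}\vec f=4^k\sum_{\vec\gamma}N_{\vec\gamma}\sum_{\vec\theta}\Big(\prod_l\nu_l^{1/2}\alpha_{\theta_l}(z_l)\Big)T(\vec f^{\,\vec\theta}).$$
By Lemma 5(b), it follows that $\lambda|C_{\vec b}\vec f|\le4^k\sum_{\vec\gamma}S_{\vec\gamma}$, where
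$$S_{\vec\gamma}=\lambda\prod_l\Big(N_{\gamma_l}\nu_l^{1/2}1_{E_{\gamma_l}}(z_l)\Big)\max_{\vec\theta}|T(\vec f^{\,\vec\theta})|.$$

**Choice of weights.** Fix $\vec\gamma$ and define
$$\rho_l(z)=\inf_{z'\in F_{\gamma_l}}\Gamma(z,z').$$
By (4), Proposition 4 applies. So the weights (5) satisfy $[\vec w]\le CK^a$, uniformly in $\vec\gamma$. We have $\rho_l=1$ on $F_{\gamma_l}$. By Lemma 5(c), $\rho_l\ge N_{\gamma_l}$ on $E_{\gamma_l}$. Therefore
$$S_{\vec\gamma}\le N_{\vec\gamma}^{-\varepsilon}\,w\max_{\vec\theta}|T(\vec f^{\,\vec\theta})|.\tag{9}$$

**Randomization.** Take independent random signs $\omega_{l,\theta}$ and set
$$g_j^\omega=f_j\prod_{l\in L_j}\Big(\nu_l^{1/2}\sum_{\theta\in\Theta_{\gamma_l}}\omega_{l,\theta}\beta_\theta(z_l)\Big).$$
Only finitely many terms contribute, by Lemma 5(d). Since $\rho_l=1$ on $F_{\gamma_l}$, Lemma 5(b) gives
$$w_j|g_j^\omega|\le\mu_j|f_j|.\tag{10}$$
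Moreover $T(\vec g^{\,\omega})=\sum_{\vec\theta}\omega_{1,\theta_1}\cdots\omega_{k,\theta_k}T(\vec f^{\,\vec\theta})$.

In a normed space, $\max(|y+x|,|y-x|)\ge|x|$. Conditioning on all signs but one therefore gives $|x_{\theta_0}|^q\le2\,\mathbb E|\sum_\theta\omega_\theta x_\theta|^q$ for each $\theta_0$ and each $q>0$. Applying this $k$ times yields
$$\max_{\vec\theta}|T(\vec f^{\,\vec\theta})|^q\le2^k\,\mathbb E|T(\vec g^{\,\omega})|^q.\tag{11}$$

**Summation.** Combining (9), (11), (W) and (10), we get
$$\|S_{\vec\gamma}\|_q\le2^{k/q}N_{\vec\gamma}^{-\varepsilon}\,\Phi(CK^a)\prod_j\|\mu_jf_j\|_{p_j}.$$
Let $\bar q=\min(1,q)$. By Lemma 5(a),
$$\sum_{\vec\gamma}N_{\vec\gamma}^{-\varepsilon\bar q}\le C\varepsilon^{-3k}\lesssim1.$$
The triangle inequality for $\|\cdot\|_q^{\bar q}$ completes the proof. ∎

## 5. Proof of Theorem B

From now on, constants may depend on $T$, the exponents and the constants in the hypotheses. Let $M$ be the uncentred maximal operator over cubes. We will use the theorem of Coifman and Rochberg [CR]: if $0<Mg<\infty$ a.e. and $0<\delta<1$, then $(Mg)^\delta\in A_1$ with constant depending only on $n$ and $\delta$. In particular $\|\log Mg\|_{\mathrm{BMO}}\le C_n$.

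### Part (i)

Sufficiency is Theorem A. For necessity, note that $|b_l|\le\nu_l$ implies $\|b_l\|_{\nu_l}\le1$. So suppose that $\|C_{\vec b}\|\le C_0$ for all such symbols.

Fix $A$, a cube $Q$, and an ordering $(P,P')$ of $Q,\tilde Q$. Take $b_l=\nu_l1_P$ for $l\in A$, and $b_l=-\nu_l1_{P'}$ for $l\notin A$. For nonnegative test functions supported in $P'$, (ND) gives
$$\lambda|C_{\vec b}\vec f|\ge\kappa^{-1}w^A\prod_j\langle f_j\mu_j/w_j^A\rangle_{1,P'}\quad\text{on }P.$$
Put $X(P)=\langle w^A\rangle_{p,P}$ and $Y(P)=\prod_j\langle1/w_j^A\rangle_{p_j',P}$. Taking the supremum over $\|\mu_jf_j\|_{p_j}\le1$ gives
$$X(P)Y(P')\le\kappa C_0.\tag{12}$$
Hölder's inequality gives $X(\tilde Q)Y(\tilde Q)\ge1$. Multiplying the two instances of (12), we obtain $X(Q)Y(Q)\le(\kappa C_0)^2$. So $K<\infty$. ∎

### Part (ii)

The upper bound is Theorem A. The lower bound is a variant of the median method [LOR1, H]; a different method for complex symbols is given in [JL]. Let $\|C_{(b,\dots,b)}\|<\Lambda<\infty$. Fix $Q$ and put $t=\Lambda^{1/k}G_Q(\nu)$.

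By Lemma 1(a) and (2), the logarithms of $\mu_j,\lambda_j,\nu$ are in BMO. So for each $\delta>0$ there is a set $Z_\delta$, with $|Z_\delta|\le\delta|Q|$, such that on $(Q\cup\tilde Q)\setminus Z_\delta$ each of these weights is within a factor $C_\delta$ of its geometric mean over $Q$.

**Claim.** *There is $H=H(T,k)\ge1$ such that, for $0<\delta\le\tau$, $c\in\mathbb C$, $\varrho>0$ and either ordering $(P,P')$,*
$$|\{y\in P':|b-c|\le\varrho\}|\ge\delta|Q|\ \Longrightarrow\ |\{x\in P:|b-c|>H\varrho+C_\delta t\}|\le\tfrac\tau2|Q|.$$

To prove this, let $F$ be the set on the left with $Z_{\delta/4}$ removed. Then $|F|\ge\delta|Q|/2$, and $1_F$ is a test function. If $|b(x)-c|>H\varrho$ and all $y_j\in F$, then
$$\prod_l\big(b(x)-b(y_{j(l)})\big)=(b(x)-c)^k\big(1+O_k(1/H)\big).$$
On $P\times(P')^m$ we have both (ND) and $|\mathcal K|\le C|Q|^{-m}$. So if $H$ is large, almost every such $x\in P$ satisfies
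$$|C_{(b,\dots,b)}(1_F,\dots,1_F)(x)|\ge(2\kappa)^{-1}(\delta/2)^m|b(x)-c|^k.$$
Let $W=\{x\in P\setminus Z_{\delta/4}:|b-c|>H\varrho\}$. Since $\mu/\lambda=\nu^k$, the norm bound gives
$$\big\||b-c|^k1_W\big\|_p\le C_\delta t^k|Q|^{1/p}.$$
Chebyshev's inequality and $|Z_{\delta/4}|\le\tau|Q|/4$ prove the claim.

Let $\varrho_0<\infty$ be the infimum of the radii of closed discs that contain $b(x)$ for all $x\in Q$ outside a set of measure at most $\tau|Q|/2$. Take such a disc of radius $\varrho>\varrho_0$, and cover it by $O(H^4)$ discs of radius $\varrho/(2H^2)$. The preimage in $Q$ of one of them has measure at least $\delta|Q|$, where $\delta\in(0,\tau]$ depends only on $H$ and $\tau$.

Apply the claim from $Q$ to $\tilde Q$, and then from $\tilde Q$ back to $Q$. This gives $\varrho_0\le\varrho/2+Ct$. Letting $\varrho\downarrow\varrho_0$, we get $\varrho_0\le2Ct$. Finally $G_Q(\nu)\le C\nu$ on $Q\setminus Z_{\tau/2}$. Since $Q$ was arbitrary, $\|b\|_\nu\le C\Lambda^{1/k}$. ∎

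### Part (iii)

Choose disjoint intervals $J_h=[x_h-e^h,x_h+e^h]$ for $h\ge1$. With numbers $0<\delta_h\le1/4$ to be chosen, put
$$\nu=1+M\Big(\sum_h\delta_h^{-1}1_{[x_h,x_h+\delta_h]}\Big),$$
$$b=\sum_hb_h,\qquad b_h(x)=\operatorname{sgn}(x-x_h)\,(h-\log^+|x-x_h|)_+.$$
The weight $\nu$ is locally bounded. Since $p<1$, we have $\nu^p\in A_1$, and hence $(\nu,1,\dots,1)\in A_{\vec p}$.

We have $\nu(x)\ge(|x-x_h|+\delta_h)^{-1}$. So for every interval $I$ with $x_h\in I\subset J_h$,
$$\frac{\nu(I)}{|I|}\ge\frac{\log(1+|I|/(2\delta_h))}{|I|}\ge\frac{\log(1+e^h/\delta_h)}{2e^h}.$$
Choose $\delta_h$ so that the right side is at least $h$. Then, for any interval $I$,
$$\sum_{h:\,x_h\in I}\int_I|b_h|\le\sum_{h:\,x_h\in I}h\,|I\cap J_h|\le\nu(I).$$
At most two other $b_h$ are nonzero on $I$. On $I$, each of them is a truncated logarithm up to a fixed sign, so its mean oscillation is at most $C$. As $\nu\ge1$, we conclude that $b\in\mathrm{BMO}(\nu)$.

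On the other hand, $b=\pm h$ and $\nu\le C$ on the two intervals $x_h\pm[1/2,1]$. Each is a quarter of $[x_h-1,x_h+1]$, and $\tau<1/4$. Thus $\|b\|_\nu\ge h/C$ for every $h$. By part (ii), $[b,T]_1$ is unbounded. ∎

## 6. Proof of Theorem C

All operator norms in this section are from $L^p(\mu^p)$ to $L^p(\lambda^p)$.

**Step 1: the upper bound for $\nu$.** Test (C1) with $b=\nu1_P$, as in the proof of (12). For both orderings of $Q,\tilde Q$ we get
$$\langle\lambda\nu^k\rangle_{p,P}\,\langle\mu^{-1}\rangle_{p',P'}\le C.$$
Thus $\mu^{-p'}$ and $(\lambda\nu^k)^p$ are locally integrable. Lebesgue differentiation gives $\lambda\nu^k\le C\mu$ a.e.

**Step 2: localization.** *Let $S$ be a set of positive measure on which $\mu,\lambda,\nu$ are within a factor $2$ of constants $\mu_S,\lambda_S,\nu_S$. Then some $E\subset S$ with $|E|>0$ satisfies*
$$\|1_ET\|+\|T1_E\|\le C\lambda_S/\mu_S,\tag{13}$$
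*with $C$ independent of $S$.*

Rescale so that $\mu_S=\lambda_S=1$. This changes the constant in (C1), but that constant will not enter (13). Put $u=1+\mu^{-p'}+\lambda^p$, so that $u\le C_p$ on $S$.

Let $x_0\in S$ be a Lebesgue point of $u1_{S^c}$, and let $0<\delta<1/2$. For cubes $Q_0$ centred at $x_0$ and shrinking to it, the function $g=u1_{Q_0\setminus S}$ has integral $o(|Q_0|)$. By the weak $(1,1)$ inequality we may fix $Q_0$ so that
$$E=\{x\in S\cap\delta Q_0:Mg(x)\le\delta\}$$
has positive measure. Here $\delta Q_0$ is the concentric dilate.

*The far part.* We use a logarithmic cutoff in the spirit of [GJ]:
$$\phi(x)=\min\Big(\log^+\frac{\ell(Q_0)}{2|x-x_0|_\infty},\ \log^+\frac1{M(g+\delta)(x)}\Big).$$
This function is bounded, and $\|\phi\|_{\mathrm{BMO}}\le C_n$. It vanishes a.e. outside $Q_0\cap S$, and $\phi\ge\log(1/(2\delta))$ on $E$.

For every cube $Q$ we have $\int_Q|\phi-\phi_Q|\le C_n|Q\cap S|$. This is clear if $|Q\cap S|>2^{-n-1}|Q|$. Otherwise take the maximal $P\in\mathcal D(Q)$ with $|P\cap S|>2^{-n-1}|P|$. They cover $Q\cap S$ up to a null set, and $\phi$ vanishes on at least half of each. So $\int_P\phi\le C_n|P|\le C_n'|P\cap S|$, and we sum over $P$.

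Consequently $\|\phi\|_{\mathrm{BMO}(\nu)}\le C/\nu_S$. If $f$ vanishes on $Q_0$, then $T_\phi^kf=\phi^kTf$. If $f$ vanishes off $E$, then $T_\phi^k(\phi^{-k}f)=(-1)^kTf$ outside $Q_0$. So (C1) gives
$$\|1_ET1_{Q_0^c}\|+\|1_{Q_0^c}T1_E\|\le C_S\big(\log(1/(2\delta))\big)^{-k},$$
with $C_S$ independent of $\delta$ and $Q_0$. Choose $\delta$ so that the right side is at most $1$.

*The near part.* We use sparse domination [Le2]. For $f_1,f_2\in L^\infty_c$ there is a family $\mathcal S$ of cubes $Q$, having pairwise disjoint subsets of measure at least $c_n|Q|$, such that
$$\Big|\int(Tf_1)f_2\Big|\le C_T\sum_{Q\in\mathcal S}\langle f_1\rangle_{1,Q}\langle f_2\rangle_{1,Q}|Q|.$$
Suppose that both functions vanish off $Q_0$, and that one of them vanishes off $E$. Then only cubes meeting $E$ contribute. The sum is therefore at most $C\int M_Ef_1\,M_Ef_2$, where $M_E$ is the maximal operator over cubes meeting $E$.

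Such cubes satisfy $\langle u1_{Q_0}\rangle_{1,Q}\le C_p+1$. So for $\sigma=\mu^{-p'}$ and for $\sigma=\lambda^p$, the operator $f\mapsto M_E(f\sigma1_{Q_0})$ is bounded on $L^\infty$. It also maps $L^1(\sigma)$ to $L^{1,\infty}(dx)$. Marcinkiewicz interpolation gives
$$\|M_Ef_1\|_p\le C\|\mu f_1\|_p,\qquad\|M_Ef_2\|_{p'}\le C\|f_2/\lambda\|_{p'}.$$
By duality, $\|1_ET1_{Q_0}\|+\|1_{Q_0}T1_E\|\le C(n,p,T)$. This proves (13).

**Step 3: the lower bound for $\nu$.** Suppose that $\operatorname{ess\,inf}\lambda\nu^k/\mu=0$. Partition $\mathbb R^n$ according to the dyadic sizes of $\mu,\lambda,\nu$. We find disjoint sets $S_h$, $h\ge1$, as in Step 2, whose constants satisfy
$$\lambda_{S_h}\nu_{S_h}^k/\mu_{S_h}\le2^{-h}.$$
Let $E_h\subset S_h$ satisfy (13), and put $t_h=h\nu_{S_h}$.

By Lebesgue differentiation there are cubes $Q_h$ with
$$|Q_h\cap E_h|\ge|Q_h|/2,\qquad\nu(Q_h)\le3\nu_{S_h}|Q_h|,\qquad t_h^{2k}|Q_h|\le2^{-h}.$$
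Choose $F_h\subset Q_h\cap E_h$ with $|F_h|=|Q_h|/4$, and let $b=\sum_ht_h1_{F_h}\in L^{2k}$. Then $b=t_h$ on a quarter of $Q_h$, and $b=0$ on at least another quarter. So $\|b\|_{\mathrm{BMO}(\nu)}\ge h/12$ for all $h$, and $b\notin\mathrm{BMO}(\nu)$.

Let $b^{(N)}$ be the $N$-th partial sum, and put $\psi_h=(t_h-b^{(N)})_+^k\le t_h^k$. The identity $(\xi-\xi')^k=(\xi-\xi')_+^k+(-1)^k(\xi'-\xi)_+^k$ gives
$$T^k_{b^{(N)}}f=\sum_{h\le N}\Big(1_{F_h}T(\psi_hf)+(-1)^k\psi_h\,T(1_{F_h}f)\Big).$$
By (13), $\|T^k_{b^{(N)}}\|\le C\sum_hh^k2^{-h}$, uniformly in $N$.

For $f\in L_c^\infty$ and $0\le i\le k$, we have $(b^{(N)})^if\to b^if$ in $L^2$. Hence $T^k_{b^{(N)}}f\to T_b^kf$ a.e. along a subsequence. By Fatou's lemma $T_b^k$ is bounded, which contradicts (C2).

**Step 4: conclusion.** Steps 1 and 3 give $\nu^k\approx\mu/\lambda$. For $A=\emptyset$ and $A=\{1,\dots,k\}$, the proof of Theorem B(i) uses only commutators whose symbols are all equal. It therefore applies under (C1), and gives $\lambda^p,\mu^p\in A_p$. ∎
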